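\documentclass[a4paper,11pt]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{titlesec}
\setlist{nosep}
\titleformat{\section}{\large\centering\scshape}{}{0em}{}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\gbs}{{}^{\kappa}\kappa}
\newcommand{\gfbs}{{}^{<\kappa}\kappa}
\newcommand{\dd}[1]{\mathfrak d_\kappa^{#1}(\in^*)}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\V}{\mathbf V}
\newcommand{\M}{\mathbf M}
\newcommand{\rs}{{\restriction}}
\newcommand{\nm}[1]{\lVert#1\rVert}
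\newcommand{\ab}[1]{\langle#1\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\cv}{c}

\title{\sc Prescribing All Localisation Cardinals\\on the Generalised Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For $\kappa$ inaccessible, van der Vlugt showed that $\kappa^+$ many of the localisation cardinals $\dd h$ can be distinct. We raise this to the optimal number $2^\kappa$. More generally, we prove an Easton-type theorem that prescribes $\dd h$ for all parameters $h$ of an arbitrary ground model at once: an assignment of cardinals $\mu>\kappa$ with $\cof([\mu]^{\leq\kappa})=\mu$ is realised by a strategically ${<}\kappa$-closed $\kappa^+$-cc forcing if and only if it obeys one inequality about diagonal minima. With a second forcing, over a model of $\mathsf{GCH}$, we also control the set of all values $\dd h$, including those of the new parameters.
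\end{abstract}

Let $\kappa$ be strongly inaccessible and let $h\in\gbs$ take cardinal values. We write $\Loc_h$ for the set of \textbf{$h$-slaloms}, the sequences $\phi=\ab{\phi(\alpha)\mid\alpha<\kappa}$ of subsets of $\kappa$ with $|\phi(\alpha)|\leq h(\alpha)$. A slalom $\phi$ \textbf{localises} $f\in\gbs$, in symbols $f\in^*\phi$, when $f(\alpha)\in\phi(\alpha)$ for all but boundedly many $\alpha$. Our subject is the \textbf{localisation cardinal}
\begin{align*}
\dd h=\min\{|\Phi|\mid\Phi\subseteq\Loc_h\text{ and every }f\in\gbs\text{ is localised by a member of }\Phi\}.
\end{align*}
By Bartoszy\'nski \cite{Bart87}, its analogue on $\omega$ is the cofinality of the null ideal, for every $h$ that tends to infinity. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} discovered that on $\kappa$ the parameter matters, by separating the cardinals of $\alpha\mapsto|\alpha|$ and $\alpha\mapsto2^{|\alpha|}$. Van der Vlugt \cite{vdV22} then found $\kappa$ many parameters whose cardinals can be assigned independently, and extended this to $\kappa^+$ many in the published version \cite{vdV24}; see \cite{vdV23} for bounded spaces. As far as we know, $\kappa^+$ is the largest number obtained so far. His products of Sacks-like forcings are taken over a model of $2^\kappa=\kappa^+$, where no more parameters are available.

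We will prove three results.
\begin{itemize}
\item Under $\diamondsuit_\kappa$, whatever the size of $2^\kappa$, there are $2^\kappa$ many parameters whose cardinals can be assigned independently (Theorem \ref{independent}). Hence there can be $2^\kappa$ distinct localisation cardinals (Corollary \ref{many}). This is optimal, as there are only $2^\kappa$ parameters.
\item One can prescribe $\dd h$ for all ground model parameters simultaneously. For values $\mu>\kappa$ with $\cof([\mu]^{\leq\kappa})=\mu$, the only restriction is that
\begin{align*}
g(\alpha)\geq\min_{i<\alpha}h_i(\alpha)\text{ on a club}\quad\text{implies}\quad\dd g\leq\cof\big([\sup_{i<\kappa}\dd{h_i}]^{\leq\kappa}\big)
\end{align*}
(Theorem \ref{easton}). Nothing is assumed about the ground model.
\item Under a weak consequence of $\mathsf{GCH}$, the set of all localisation cardinals satisfies three simple conditions. Over a model of $\mathsf{GCH}$, any set satisfying them can be made the set of all localisation cardinals (Theorem \ref{spectrum}).
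\end{itemize}

The first section contains the restrictions that are provable in $\mathsf{ZFC}$. In the second we iterate the localisation forcing of \cite[Definition 50]{BBFM} (see \cite{BS} for arbitrary widths), letting each generic slalom capture only a selected set of names. Restricted memory, combined with symmetries of the index set, is an idea familiar from Shelah's \cite{Sh00}. The main point here is Lemma \ref{key}, in which $g(\delta)^+$ copies of one condition are amalgamated. The third section derives the first two results, and the last section proves the third with a product of Silver forcings. The idea of distinguishing parameters on almost disjoint stationary sets is van der Vlugt's.

Throughout, $\kappa$ is strongly inaccessible and $\nm\alpha=\max(|\alpha|,\aleph_0)$. A \textbf{parameter} is a non-decreasing $h\in\gbs$ such that every $h(\alpha)$ is a cardinal $\geq\nm\alpha$, and $\cH$ is the set of parameters. As $|V_\kappa|=\kappa$, we may let functions take values in $V_\kappa$, and slaloms consist of subsets of $V_\kappa$, whenever this is convenient.

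For a preorder $D$, let $\cof(D)$ be the least size of a cofinal subset; families of sets are ordered by inclusion. We call $D$ \textbf{${\leq}\kappa$-directed} if each subset of size $\leq\kappa$ has an upper bound. For $\mu>\kappa$ put $\cv(\mu)=\cof([\mu]^{\leq\kappa})$. The function $\cv$ is non-decreasing and $\cv(\mu)\geq\mu$. We call $\mu$ \textbf{tame} if $\mu>\kappa$ and $\cv(\mu)=\mu$. Examples are $\kappa^{+n}$ for $0<n<\omega$ and all infinite $\mu=\mu^\kappa$. The statement
\begin{align*}
(\dagger)\quad\text{every cardinal of cofinality greater than $\kappa$ is tame}
\end{align*}
follows from $\mathsf{GCH}$, and by Jensen's covering lemma it can only fail if $0^\sharp$ exists. We assume $(\dagger)$ only where we say so.

Finally, a forcing is \textbf{good} if it is $\kappa^+$-cc and strategically ${<}\kappa$-closed. The latter means that, when two players build a descending sequence of length $\kappa$, the player who moves at even stages (including limits) has a strategy that always allows her to move. A good forcing preserves cofinalities and adds no sequences of ordinals of length ${<}\kappa$, so $\kappa$ stays inaccessible. By the chain condition, a new set of $\mu\geq\kappa$ ground model objects is covered by a ground model set of size $\mu$. In particular, good forcings do not change the function $\cv$.

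\section*{Provable Restrictions}

For a club $C\subseteq\kappa$ we write $\alpha^C=\min(C\setminus(\alpha+1))$. The first two lemmas are basic observations, included for completeness; for the second, compare \cite[Section 2]{BS}.

\begin{lmm}\label{monotone}
If $g,h\in\gbs$ are non-decreasing cofinal cardinal functions and $h\leq g$ on a club $C$, then $\dd g\leq\dd h$.
\end{lmm}
\begin{proof}
Given an $h$-slalom $\phi$ and $\beta\geq\min C$, let $\alpha=\max(C\cap(\beta+1))$ and put
$\phi'(\beta)=\{u(\beta)\mid u\in\phi(\alpha)\cap\gfbs,\ \beta\in\dom u\}$. Below $\min C$ let $\phi'$ be empty. Since $h(\alpha)\leq g(\alpha)\leq g(\beta)$, this is a $g$-slalom. If $\phi$ localises $\alpha\mapsto f\rs\alpha^C$, then $\phi'$ localises $f$.
\end{proof}

A non-decreasing cofinal cardinal function $h$ agrees on a club with the parameter $\alpha\mapsto\max(h(\alpha),\nm\alpha)$. So no localisation cardinal is lost by working with $\cH$.

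\begin{lmm}\label{directed}
For $h\in\cH$, order $\Loc_h$ by eventual pointwise inclusion $\subseteq^*$. This preorder is ${\leq}\kappa$-directed, has no greatest element, and has cofinality $\dd h$. Moreover $\cf(\dd h)>\kappa$.
\end{lmm}
\begin{proof}
The slalom $\alpha\mapsto\bigcup_{i<\alpha}\phi_i(\alpha)$ bounds $\{\phi_i\mid i<\kappa\}$, and any slalom can be enlarged at every point. A cofinal family localises all functions. Conversely, if $\phi$ localises $\psi\in\Loc_h$, viewed as a function into $V_\kappa$, then $\psi$ is eventually included in the $h$-slalom $\alpha\mapsto\bigcup(\phi(\alpha)\cap[\kappa]^{\leq h(\alpha)})$. So the cofinality is $\dd h$, and it exceeds $\kappa$ by directedness.

Suppose that a cofinal set of least size were a union of smaller sets $\Phi_i$, $i<\kappa$. Choose $\psi_i$ that is below no member of $\Phi_i$. An upper bound of the $\psi_i$ is below no member of the union, a contradiction.
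\end{proof}

We say that $\phi$ \textbf{captures $f$ on a club} if $f(\alpha)\in\phi(\alpha)$ for all $\alpha$ in some club. The next lemma converts this into localisation. For the dominating number, such a conversion is due to Cummings and Shelah \cite{CS}.

\begin{lmm}\label{club}
Let $g,h\in\cH$ and $\Psi\subseteq\Loc_g$. If every $f\in\gbs$ is captured on a club by a member of $\Psi$, then $\dd g\leq|\Psi|\cdot\dd h$.
\end{lmm}
\begin{proof}
Let $\Phi$ witness $\dd h$. For $\psi\in\Psi$ and $\phi\in\Phi$, let $\theta_{\psi,\phi}(\beta)$ be the set of values $u(\beta)$, where $u\in\gfbs$ is defined at $\beta$ and belongs to
\begin{align*}
\textstyle\bigcup\{\psi(\alpha)\mid\alpha\leq\beta\}\ \cup\ \bigcup\{\phi(\alpha)\mid\alpha\leq\beta\text{ and }h(\alpha)\leq\beta\}.
\end{align*}
This set has size at most $\nm\beta\cdot g(\beta)=g(\beta)$. Given $f$, choose $\psi\in\Psi$ and a club $C$ with $f\rs h(\alpha)\in\psi(\alpha)$ for all $\alpha\in C$. Then choose $\phi\in\Phi$ localising $\alpha\mapsto f\rs\alpha^C$. Let $\beta$ be large and $\alpha=\max(C\cap(\beta+1))$. If $\beta<h(\alpha)$, then $u=f\rs h(\alpha)$ shows that $f(\beta)\in\theta_{\psi,\phi}(\beta)$. Otherwise $u=f\rs\alpha^C$ does.
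\end{proof}

\begin{dfn}
For $\cA\subseteq\cH$, let $\cl(\cA)$ be the set of $g\in\cH$ for which there is a sequence $\ab{h_i\mid i<\kappa}$ in $\cA$, possibly with repetitions, such that $g(\alpha)\geq\min_{i<\alpha}h_i(\alpha)$ on a club. We call $\cA$ \textbf{closed} if $\cl(\cA)=\cA$. In particular, the empty set is closed.
\end{dfn}

Clearly $\cA\subseteq\cl(\cA)$. Also $\cl(\cA)$ is closed. Indeed, suppose $g\in\cl(\cl(\cA))$ is witnessed by $\ab{g_i\mid i<\kappa}$ and $C$, and $g_i\in\cl(\cA)$ is witnessed by $\ab{h_{i,j}\mid j<\kappa}$ and $C_i$. Enumerate the $h_{i,j}$ using a pairing function, and intersect its closure points with $C$ and with the diagonal intersection of the $C_i$.

\begin{thm}\label{restriction}
If $g\in\cl\{h_i\mid i<\kappa\}$, then $\dd g\leq\cv(\sup_{i<\kappa}\dd{h_i})$.
\end{thm}
\begin{proof}
Let $\mu$ be the supremum. After reindexing, $g(\alpha)\geq\min_{i<\alpha}h_i(\alpha)$ on a club $C$. Let $\{\phi^i_j\mid j<\mu\}\subseteq\Loc_{h_i}$ localise all functions. For each $b$ in a cofinal family of $\cv(\mu)$ non-empty members of $[\mu]^{\leq\kappa}$, fix a surjection $e_b:\kappa\to b$ and define the $g$-slalom
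\begin{align*}
\textstyle\psi_b(\alpha)=\bigcup\{\phi^i_{e_b(k)}(\alpha)\mid i,k<\alpha\text{ and }h_i(\alpha)\leq g(\alpha)\}.
\end{align*}
Given $f$, choose $j_i<\mu$ and $\epsilon_i<\kappa$ with $f(\alpha)\in\phi^i_{j_i}(\alpha)$ for all $\alpha\geq\epsilon_i$. Take $b$ containing all $j_i$, say $j_i=e_b(k_i)$. If $\alpha\in C$ is closed under $i\mapsto\max(\epsilon_i,k_i)$, then $f(\alpha)\in\psi_b(\alpha)$. Lemma \ref{club} now gives $\dd g\leq\cv(\mu)\cdot\dd{h_0}=\cv(\mu)$.
\end{proof}

\section*{The Forcing}

We will add a Cohen $\kappa$-real $c_x$ for each $x$ in a set $X$ of colours, followed by $\kappa^+$ rounds of generic slaloms. Each colour comes with a closed set $\cF_x$ of parameters. Slaloms whose width is in $\cF_x$ may capture names that involve $x$ freely. Among the remaining colours, a single slalom is allowed only a small set.

\begin{dfn}
A \textbf{frame} consists of a non-empty set $X$, an ideal $J$ on $X$, and closed sets $\cF_x\subseteq\cH$ for $x\in X$, such that:
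\begin{enumerate}[label=(\roman*)]
\item $J$ contains all singletons and is closed under unions of size $\kappa$,
\item $\{y\in X\mid\cF_y=\cF_x\}\notin J$ for every $x\in X$.
\end{enumerate}
For $h\in\cH$ we put $X_h=\{x\in X\mid h\notin\cF_x\}$ and $J_h=\{a\in J\mid a\subseteq X_h\}$.
\end{dfn}

Fix a frame, and a cofinal $\cB\subseteq J$ of size at most $|X|\cdot\cof(J)$ that is closed under finite modifications. There are two disjoint kinds of \textbf{coordinates}: the colours $x\in X$, which have stage $0$, and the triples $t=(\xi_t,h_t,a_t)\in[1,\kappa^+)\times\cH\times\cB$, which have stage $\xi_t$. The letter $t$ always denotes a triple, and $p\rs\xi$ is the restriction of $p$ to the coordinates of stage ${<}\xi$.

\begin{dfn}\label{forcing}
By recursion on $1\leq\xi\leq\kappa^+$ we define a forcing $\bP_\xi$, a set $\cN_\xi$ of names, and the colours of conditions and names. For a triple $t$ we write
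\begin{align*}
\cN_t=\{\dot f\in\cN_{\xi_t}\mid\col(\dot f)\cap X_{h_t}\subseteq a_t\}.
\end{align*}
A condition $p\in\bP_\xi$ is a function on a set of fewer than $\kappa$ coordinates of stage ${<}\xi$, such that:
\begin{enumerate}[label=(\roman*)]
\item $p(x)\in\gfbs$ for $x\in X\cap\dom p$,
\item $p(t)=(s^p_t,N^p_t)$ for $t\in\dom p$, where $s^p_t$ is an initial segment of an $h_t$-slalom, of some length $\ell<\kappa$, and $N^p_t\subseteq\cN_t$ has size at most $h_t(\ell)$.
\end{enumerate}
We call $p(x)$ and $s^p_t$ \textbf{stems}, and $N^p_t$ a \textbf{side set}. We let $q\leq p$ if $\dom q\supseteq\dom p$, the stems and side sets of $q$ extend those of $p$, and
\begin{align*}
q\rs\xi_t\Vdash_{\bP_{\xi_t}}\dot f(\alpha)\in s^q_t(\alpha)\qquad\text{for all }t\in\dom p,\ \dot f\in N^p_t,\ \alpha\in\dom s^q_t\setminus\dom s^p_t.
\end{align*}
A member of $\cN_\xi$ is a sequence $\dot f=\ab{e_\alpha\mid\alpha<\kappa}$, where $e_\alpha$ maps a maximal antichain of $\bP_\xi$ of size $\leq\kappa$ into $\kappa$. We read it as a name for a member of $\gbs$, with $r\Vdash\dot f(\alpha)=e_\alpha(r)$. Finally,
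\begin{align*}
\col(p)&=\textstyle(X\cap\dom p)\cup\bigcup_{t\in\dom p}\big(a_t\cup\bigcup_{\dot f\in N^p_t}\col(\dot f)\big),\\
\col(\dot f)&=\textstyle\bigcup\{\col(r)\mid\alpha<\kappa,\ r\in\dom e_\alpha\}.
\end{align*}
We write $\bP=\bP_{\kappa^+}$ and $\cN=\cN_{\kappa^+}$.
\end{dfn}

By induction, $\leq$ is transitive and all the sets $\col(p)$ and $\col(\dot f)$ belong to $J$. Restriction preserves the order. If $\xi<\eta$, $p\in\bP_\eta$, and $r\leq p\rs\xi$ is in $\bP_\xi$, then replacing $p\rs\xi$ by $r$ in $p$ gives a common extension of $p$ and $r$. So $\bP_\xi$ is a complete suborder of $\bP_\eta$, and $\cN$ is the increasing union of the $\cN_\xi$ for $\xi<\kappa^+$.

The \textbf{union} of a family of conditions is formed by taking, at each coordinate, the union of the stems and the union of the side sets. A condition has \textbf{height} $\epsilon$ if all of its stems have length exactly $\epsilon$.

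\begin{lmm}\label{unions}
In each of the following cases, the union of the given conditions is a condition below all of them.
\begin{enumerate}[label=(\roman*)]
\item There are fewer than $\kappa$ conditions, they have equal stems at shared coordinates, and the side sets of the union obey the size bound of Definition \ref{forcing}.
\item The conditions form a descending sequence $\ab{p_j\mid j<\delta}$ with $\delta<\kappa$ a limit, and every stem of the union has length at least $\delta$.
\end{enumerate}
\end{lmm}
\begin{proof}
In (i) no stem is lengthened, so there is nothing to check. In (ii) let $q$ be the union. If $s^q_t$ has length $\ell\geq\delta$, then $|N^q_t|\leq|\delta|\cdot h_t(\ell)=h_t(\ell)$, so $q$ is a condition. We show by induction on $\xi$ that $q\rs\xi\leq p_j\rs\xi$ for all $j$. Let $t\in\dom p_j$, $\dot f\in N^{p_j}_t$ and $\alpha\in\dom s^q_t\setminus\dom s^{p_j}_t$. Then $\alpha\in\dom s^{p_k}_t$ for some $k>j$, and $p_k\rs\xi_t$ forces $\dot f(\alpha)\in s^q_t(\alpha)$. By the induction hypothesis, so does $q\rs\xi_t$.
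\end{proof}

Case (ii) applies in particular to descending sequences with strictly increasing heights. The height of the union is then the supremum of the heights.

\begin{lmm}\label{heights}
For all $p\in\bP_\xi$ and $\epsilon<\kappa$, there is $q\leq p$ in $\bP_\xi$ that has a height $\geq\epsilon$. Moreover, $\bP_\xi$ is good.
\end{lmm}
\begin{proof}
Among $\kappa^+$ conditions there are two with equal stems at shared coordinates, by the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$. They are compatible by Lemma \ref{unions}(i), so $\bP_\xi$ is $\kappa^+$-cc. Strategic closure follows from the first assertion and Lemma \ref{unions}(ii): play conditions of strictly increasing heights, and unions at limits.

We prove the first assertion by induction on $\xi$. It suffices to find, for all $p$ and $\epsilon$, an extension of $p$ whose stems at the coordinates in $\dom p$ have length $\geq\epsilon$. For then we can repeat this $\omega$ times, each time with a larger $\epsilon$ that exceeds all current lengths, and take the union. The case $\xi=1$ is clear. If $\cf(\xi)\geq\kappa$, then $p$ belongs to an earlier $\bP_\eta$.

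Let $\xi=\eta+1$ with $\eta\geq1$. The side sets of $p$ at stage $\eta$ contain fewer than $\kappa$ names. By the induction hypothesis, some $r\leq p\rs\eta$ in $\bP_\eta$ of height $\geq\epsilon$ decides $\dot f\rs\epsilon$ for all of them. Replace $p\rs\eta$ by $r$. For each $t\in\dom p$ of stage $\eta$ and each $\alpha\in\epsilon\setminus\dom s^p_t$, extend the stem at $\alpha$ by the set of decided values $\dot f(\alpha)$, $\dot f\in N^p_t$. This set has size at most $h_t(\alpha)$, since $h_t$ is non-decreasing.

Let $\xi$ be a limit of cofinality $\rho<\kappa$, and let $\ab{\xi_j\mid j\leq\rho}$ be increasing and continuous, with $\xi_0=1$ and $\xi_\rho=\xi$. We choose descending $q_j\in\bP_{\xi_j}$ with $q_j\leq p\rs\xi_j$ and with strictly increasing heights $\geq\epsilon$. At successor steps, apply the induction hypothesis to a common extension of $q_j$ and $p\rs\xi_{j+1}$ in $\bP_{\xi_{j+1}}$. At a limit $j$ take the union. It is below $p\rs\xi_k$ for all $k<j$, hence below $p\rs\xi_j$, because the order is checked one coordinate at a time. Then $q_\rho$ is as required.
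\end{proof}

Any coordinate can be added to a condition, and any $\dot f\in\cN_t$ can be added to the side set at $t$. So a generic filter yields functions $c_x\in\gbs$ and slaloms $\phi_t\in\Loc_{h_t}$, and $\phi_t$ localises the interpretation of every name in $\cN_t$. The function $c_x$ has a canonical name $\dot c_x\in\cN_1$ with $\col(\dot c_x)=\{x\}$.

By the chain condition, each member of $\gbs$ in the extension has a name in $\cN$. Given $g\in\cH$, we fix ground model bijections between $\kappa$ and the sets $[\kappa]^{\leq g(\alpha)}$. Through these we may also read the members of $\cN$ as names for $g$-slaloms, and every $g$-slalom of the extension has such a name.

We next describe the symmetries of $\bP$. Suppose that $\cF_x=\cF_y$, and let $\pi$ be the transposition of $x$ and $y$. Then $\pi[X_h]=X_h$ for all $h$, and $\pi[a]\in\cB$ for $a\in\cB$. Put $\pi t=(\xi_t,h_t,\pi[a_t])$. Recursively, let $\pi p$ have domain $\pi[\dom p]$, with
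\begin{align*}
(\pi p)(\pi z)=p(z)\ \text{ for colours }z,\qquad(\pi p)(\pi t)=(s^p_t,\{\pi\dot f\mid\dot f\in N^p_t\}),
\end{align*}
and let $\pi\dot f$ result from $\dot f$ by replacing each condition $r$ by $\pi r$.

\begin{lmm}\label{symmetry}
The map $\pi$ is an automorphism of each $\bP_\xi$ and permutes $\cN_\xi$. For every condition or name $v$ we have $\col(\pi v)=\pi[\col(v)]$, and $\pi v=v$ if $x,y\notin\col(v)$. Also $\pi\dot c_x=\dot c_y$.
\end{lmm}
\begin{proof}
We use induction on $\xi$. For $\xi_t<\xi$, the induction hypothesis and $\pi[X_{h_t}]=X_{h_t}$ give $\pi[\cN_t]=\cN_{\pi t}$. So $\pi$ is an involution of $\bP_\xi$. It preserves the order, because the automorphism $\pi$ of $\bP_{\xi_t}$ preserves the forcing relation. Hence it preserves maximal antichains and permutes $\cN_\xi$. The other assertions follow from the recursive definition of $\col$, first for conditions and then for names.
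\end{proof}

We can now show that a slalom which is too narrow for the colour $x$ cannot localise $c_x$, unless its name mentions $x$.

\begin{lmm}\label{key}
Let $g\in\cH$, let $\dot\psi\in\cN$ be read as a name for a $g$-slalom, and let $x\in X_g\setminus\col(\dot\psi)$. Then $\bP$ forces that $\dot\psi$ does not localise $\dot c_x$.
\end{lmm}
\begin{proof}
Suppose that $p$ forces $\dot c_x(\alpha)\in\dot\psi(\alpha)$ for all $\alpha\geq\alpha_0$. We may assume that $x\in\dom p$.

\smallskip\noindent\textbf{Claim.} There are $\delta\geq\alpha_0$ and $q\leq p$ of height $\delta$ such that $g(\delta)<h_t(\delta)$ for all $t\in\dom q$ with $h_t\in\cF_x$.

\smallskip\noindent\textit{Proof of claim.} Build a descending sequence $\ab{p_j\mid j<\kappa}$ below $p$ with strictly increasing heights, taking unions at limits. Let $\cA_j=\cF_x\cap\{h_t\mid t\in\dom p_j\}$. If all $\cA_j$ are empty, any $p_j$ of height $\geq\alpha_0$ will do. Otherwise enumerate $\bigcup_j\cA_j$ as $\ab{h_i\mid i<\kappa}$. The heights and the sets $\cA_j$ increase continuously, and $|\cA_j|<\kappa$. So for club many $\delta$, the condition $p_\delta$ has height $\delta$ and $\cA_\delta\subseteq\{h_i\mid i<\delta\}$. Since $g\notin\cF_x=\cl(\cF_x)$, we have $g(\delta)<\min_{i<\delta}h_i(\delta)$ for stationarily many $\delta$. Take $\delta\geq\alpha_0$ with both properties and let $q=p_\delta$.\hfill$\blacksquare$

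\smallskip
Let $\rho=g(\delta)^+<\kappa$. By the definition of a frame, there are distinct colours $y_\iota$, for $\iota<\rho$, outside $\col(q)\cup\col(\dot\psi)$ and with $\cF_{y_\iota}=\cF_x$. Let $\pi_\iota$ transpose $x$ and $y_\iota$, and put $q_\iota=\pi_\iota q$. By Lemma \ref{symmetry} we have $\pi_\iota\dot\psi=\dot\psi$, so
\begin{align*}
q_\iota\Vdash\dot c_{y_\iota}(\delta)\in\dot\psi(\delta).
\end{align*}

We check that Lemma \ref{unions}(i) applies to the $q_\iota$. The coordinates of $q$ that $\pi_\iota$ moves are $x$ and the triples $t$ with $x\in a_t$. Their images involve the colour $y_\iota$, which is not in $\col(q_{\iota'})$ for $\iota'\neq\iota$, so these images are not shared. Thus the shared coordinates are the colours in $\dom q\setminus\{x\}$ and the triples $t\in\dom q$ with $x\notin a_t$. At these, every $q_\iota$ has the same stem as $q$. For such a triple $t$, the side set of the union is $\bigcup_{\iota<\rho}\pi_\iota[N^q_t]$, and there are two cases.
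\begin{itemize}
\item If $h_t\in\cF_x$, then $\rho\leq h_t(\delta)$ by the claim. So the side set has size at most $h_t(\delta)$.
\item If $h_t\notin\cF_x$, then $x\in X_{h_t}\setminus a_t$. By the definition of $\cN_t$, no $\dot f\in N^q_t$ has the colour $x$. Nor does it have the colour $y_\iota$, so $\pi_\iota\dot f=\dot f$. The side set is therefore just $N^q_t$.
\end{itemize}

So the union $r$ of the $q_\iota$ is a common extension. Each stem $r(y_\iota)$ has length $\delta$, and we extend it by the value $\iota$. The resulting condition forces $\rho\subseteq\dot\psi(\delta)$. This is impossible, since $|\dot\psi(\delta)|\leq g(\delta)<\rho$ is forced.
\end{proof}

\begin{thm}\label{frame}
For every frame, $\bP$ is good and forces
\begin{align*}
\dd g=\kappa^+\cdot\cof(J_g)^\V\quad\text{for all }g\in\cH^\V,\qquad\text{and}\qquad|X|\leq2^\kappa\leq\big((|X|\cdot\cof(J))^\kappa\big)^\V.
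\end{align*}
\end{thm}
\begin{proof}
For the upper bound on $\dd g$, choose $\cB_g\subseteq\cB$ of size at most $\cof(J_g)$ such that each member of $J_g$ is contained in a member of $\cB_g$. Any $f\in\gbs$ in the extension has a name $\dot f\in\cN_\xi$ with $1\leq\xi<\kappa^+$. Some $a\in\cB_g$ contains $\col(\dot f)\cap X_g$, and then $f\in^*\phi_{(\xi,g,a)}$. There are at most $\kappa^+\cdot\cof(J_g)^\V$ such slaloms.

For the lower bound, work in the extension. By Lemma \ref{directed}, we have $\dd g\geq\kappa^+$ and there is a $\subseteq^*$-cofinal $\Psi\subseteq\Loc_g$ of size $\dd g$. Choose a name $\dot\psi\in\cN$ for each $\psi\in\Psi$, and let $b_\psi=\col(\dot\psi)\cap X_g\in J_g$. Given $a\in J_g$, take $a'\in\cB$ containing $a$, and $\psi\in\Psi$ with $\phi_{(1,g,a')}\subseteq^*\psi$. Then $\psi$ localises $c_x$ for all $x\in a$, so $a\subseteq b_\psi$ by Lemma \ref{key}. Hence the $b_\psi$ are cofinal in $J_g$. By the chain condition they are covered by a ground model subset of $J_g$ of size at most $\dd g$. So $\cof(J_g)^\V\leq\dd g$.

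Lastly, let $\lambda=(|X|\cdot\cof(J))^\kappa$ in $\V$. There are at most $\lambda$ coordinates, and by induction $|\bP_\xi|,|\cN_\xi|\leq\lambda$. So $2^\kappa\leq\lambda$ is forced. The $c_x$ are distinct, which gives $|X|\leq2^\kappa$.
\end{proof}

\section*{Assigning the Values}

It remains to choose frames. We begin with independent assignments, as in \cite{vdV22,vdV24}. Call a cardinal \textbf{suitable} if it is the cofinality of a ${\leq}\kappa$-directed partial order without a greatest element. Every regular cardinal above $\kappa$ is suitable, and so is every tame cardinal. By Lemma \ref{directed}, all localisation cardinals are suitable. Under $(\dagger)$, the suitable cardinals are exactly those of cofinality greater than $\kappa$.

\begin{thm}\label{independent}
Assume $\diamondsuit_\kappa$. There are parameters $h_\xi$, for $\xi<2^\kappa$, such that for every sequence $\ab{\lambda_\xi\mid\xi<2^\kappa}$ of suitable cardinals, some good forcing forces $\dd{h_\xi}=\lambda_\xi$ for all $\xi$. If all $\lambda_\xi\leq2^\kappa$, the forcing can be taken to preserve the value of $2^\kappa$.
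\end{thm}
\begin{proof}
For each subset of $\kappa$, consider the set of uncountable cardinals at which a fixed diamond sequence guesses it. This gives stationary sets $S_\xi$, for $\xi<2^\kappa$, with pairwise bounded intersections. Define
\begin{align*}
h_\xi(\alpha)=\begin{cases}\alpha&\text{if }\alpha\in S_\xi,\\\nm\alpha^+&\text{otherwise,}\end{cases}
\qquad\cF^\xi=\{h\in\cH\mid\{\alpha\in S_\xi\mid h(\alpha)=\alpha\}\text{ is non-stationary}\}.
\end{align*}
Each $h_\xi$ is a parameter, and $\cF^\xi$ is closed by the normality of the club filter. Moreover, $h_\eta\in\cF^\xi$ if and only if $\eta\neq\xi$.

Let $D_\xi$ be pairwise disjoint partial orders witnessing that the $\lambda_\xi$ are suitable. Passing to cofinal subsets, we may assume $|D_\xi|=\lambda_\xi$. Let $X=\bigcup_\xi D_\xi$, and let $\cF_x=\cF^\xi$ for $x\in D_\xi$. Let $J$ consist of the sets $a\subseteq X$ such that $a\cap D_\xi$ is bounded in $D_\xi$ for every $\xi$, and is non-empty for at most $\kappa$ many $\xi$. Since $D_\xi\notin J$, this is a frame. We have $X_{h_\xi}=D_\xi$ and $\cof(J_{h_\xi})=\lambda_\xi$, and also $\cof(J)\leq|X|^\kappa$. Both assertions now follow from Theorem \ref{frame}.
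\end{proof}

Diamond was used only to obtain the sets $S_\xi$. Without it, the proof applies to any family of stationary sets with pairwise non-stationary intersections.

\begin{crl}\label{many}
If an inaccessible cardinal is consistent, then it is consistent that $\kappa$ is inaccessible and there are $2^\kappa$ distinct cardinals of the form $\dd h$.
\end{crl}
\begin{proof}
Start with $\mathsf{GCH}$ and a cardinal $\lambda=\aleph_\lambda$ of cofinality greater than $\kappa$. Adding $\lambda$ Cohen subsets of $\kappa$ gives $\diamondsuit_\kappa$ and $2^\kappa=\lambda$. Apply Theorem \ref{independent} with $\lambda_\xi=\kappa^{+(\xi+1)}<\lambda$.
\end{proof}

We now pass from a selected family of parameters to all of them, and prove the converse of Theorem \ref{restriction}.

\begin{thm}\label{easton}
Let $\Lambda$ assign a tame cardinal to each $h\in\cH$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
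\item Some good forcing forces $\dd h=\Lambda(h)$ for all $h\in\cH^\V$.
\item $\Lambda(g)\leq\cv(\sup_{i<\kappa}\Lambda(h_i))$ whenever $g\in\cl\{h_i\mid i<\kappa\}$.
\end{enumerate}
If these hold and $\lambda=\lambda^\kappa$ is at least as large as all values of $\Lambda$, then $2^\kappa=\lambda$ can be forced as well.
\end{thm}
\begin{proof}
Assume (i). A relation $g\in\cl\{h_i\mid i<\kappa\}$ persists to the extension, and the function $\cv$ is unchanged. So (ii) follows from Theorem \ref{restriction}, applied in the extension.

Assume (ii), and let $\lambda$ be as stated. For $\gamma\leq\lambda$ put $\cF_\gamma=\cl\{h\in\cH\mid\Lambda(h)\leq\gamma\}$. These sets are closed and increase with $\gamma$. They depend only on $|\gamma|$, and are empty for $\gamma<\kappa^+$. Hence each $\gamma<\lambda$ shares its set with at least $\kappa^+$ ordinals below $\lambda$. So $X=\lambda$, $J=[\lambda]^{\leq\kappa}$ and $\ab{\cF_\gamma\mid\gamma<\lambda}$ form a frame.

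Given $g\in\cH$, let $\nu$ be least with $g\in\cF_\nu$. Then $\nu$ is a cardinal, $\kappa^+\leq\nu\leq\Lambda(g)$, and $X_g=\nu$. By Theorem \ref{frame}, $\bP$ forces $\dd g=\cv(\nu)$ and $2^\kappa=\lambda$. As $g\in\cF_\nu$, condition (ii) and tameness give
\begin{align*}
\Lambda(g)\leq\cv(\nu)\leq\cv(\Lambda(g))=\Lambda(g).
\end{align*}
So $\bP$ forces $\dd g=\Lambda(g)$.
\end{proof}

Under $(\dagger)$ the assumption of tameness costs nothing, by Lemma \ref{directed}. Theorem \ref{easton} then describes all assignments that good forcings can realise. If $(\dagger)$ fails, Theorems \ref{frame} and \ref{independent} still allow values that are not tame, but we have no full characterisation for these. Note also that measurability cannot be preserved in general: Benhamou and Switzer \cite{BS} proved that at a measurable $\kappa$ the identity function has localisation cardinal $2^\kappa$.

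\begin{crl}\label{chain}
Let $h_0,\dots,h_n\in\cH$. Some good forcing forces $\dd{h_0}<\dots<\dd{h_n}$ if and only if, for each $0<k\leq n$, we have $h_k<\min_{l<k}h_l$ on a stationary set.
\end{crl}
\begin{proof}
Pointwise intersection of slaloms shows that the localisation cardinal of $\min_{l<k}h_l$ is at most $\max_{l<k}\dd{h_l}$. So the condition is necessary by Lemma \ref{monotone}. Conversely, let $\Lambda(h)=\kappa^{+(k+1)}$, where $k\leq n$ is least with $h\in\cl\{h_0,\dots,h_k\}$, and $k=n+1$ if there is no such index. This satisfies (ii) of Theorem \ref{easton}, and the condition gives $\Lambda(h_k)=\kappa^{+(k+1)}$.
\end{proof}

In particular, whenever $h<h'<2^h$ are parameters, $\dd{2^h}<\dd{h'}<\dd h$ can be forced. Van der Vlugt asked whether such a configuration is possible; see the discussion in \cite[Section 3]{BS}.

\section*{Products}

The preceding theorems concern the parameters of the ground model, and new parameters might have further values. In this section we control the whole \textbf{spectrum} $\{\dd h\mid h\in\cH\}$.

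\begin{dfn}
A set $K$ of cardinals is \textbf{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item $K$ has a greatest element,
\item every member of $K$ has cofinality greater than $\kappa$,
\item $\mu^+\in K$ whenever $\mu$ is a limit point of $K$ with $\cf(\mu)\leq\kappa$.
\end{enumerate}
\end{dfn}

\begin{lmm}\label{admissible}
Under $(\dagger)$, the spectrum is admissible.
\end{lmm}
\begin{proof}
The parameter $\alpha\mapsto\nm\alpha$ gives the greatest element, and (ii) is part of Lemma \ref{directed}. For (iii), let $\mu=\sup_{i<\kappa}\dd{h_i}$ with $\cf(\mu)\leq\kappa$. The parameter $g(\alpha)=\sup_{\beta\leq\alpha}\min_{i<1+\beta}h_i(\beta)$ equals $\min_{i<\alpha}h_i(\alpha)$ at every uncountable cardinal $\alpha$ that is closed under $h_0$. So $\dd g\geq\mu$ by Lemma \ref{monotone}, and $\dd g\neq\mu$ by Lemma \ref{directed}. Theorem \ref{restriction} gives $\dd g\leq\cv(\mu)\leq\cv(\mu^+)=\mu^+$.
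\end{proof}

For the converse, assume $\mathsf{GCH}$ in $\V$. Fix an admissible $K$, and let $\nu=\min K$ and $\lambda=\max K$. We use a new set $A$ of coordinates, where each $b\in A$ has sets of values $W_b(\alpha)$ for $\alpha<\kappa$. The set $A$ is the disjoint union of the following parts.
\begin{itemize}
\item One coordinate $z$, with $W_z(\alpha)={}^\alpha2$.
\item A set $I$ of size $\lambda$, with $W_i(\alpha)=2$ for $i\in I$. We fix a surjection $i\mapsto\lambda_i$ from $I$ onto $K$ that takes the value $\lambda$ at $\lambda$ many points.
\item For each $i\in I$, a set $Y_i$ of size $\lambda_i$, with $W_b(\alpha)=\nm\alpha^{++}$ for $b\in Y_i$. Let $Y=\bigcup_iY_i$.
\item A set $U$ of size $\nu$, with $W_b\in\cH$ for $b\in U$, where each parameter occurs $\nu$ times.
\end{itemize}

\begin{dfn}
An \textbf{assignment} is a partial function $p$ on $A\times\kappa$ with $p(b,\alpha)\in W_b(\alpha)$. Its \textbf{free set} at $b$ is $\fr(p,b)=\{\alpha\mid(b,\alpha)\notin\dom p\}$, and its \textbf{support} is $\{b\mid\fr(p,b)\neq\kappa\}$. The forcing $\bQ$ consists of the assignments with support of size $\leq\kappa$ all of whose free sets are club, ordered by reverse inclusion.
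\end{dfn}

This is a ${\leq}\kappa$-support product of generalised Silver forcings. Unions of descending sequences of length ${<}\kappa$ are conditions, and $\bQ$ is $\kappa^{++}$-cc by the $\Delta$-system lemma. We identify a generic filter with its union $\Gamma$, a total assignment. We write $\Gamma_b=\Gamma(b,\cdot)$, and $\Gamma_B=\Gamma\rs(B\times\kappa)$ for $B\subseteq A$.

Let $R=Z\times\epsilon$ with $|Z|,\epsilon<\kappa$. There are fewer than $\kappa$ assignments $\sigma$ with domain $R$. Overwriting a condition $p$ on $R$ by such a $\sigma$ gives a condition $p[\sigma]$. Likewise $\Gamma[\sigma]$ is generic: since $\Gamma\rs R\in\V$, it is the image of $\Gamma$ under a ground model automorphism that permutes the values at the positions in $R$.

The next lemma is a fusion argument in the style of Kanamori \cite{Kan80}.

\begin{lmm}\label{reading}
Let $p\in\bQ$ and let $\dot f$ name a function from $\kappa$ to the ordinals. There are $q\leq p$, distinct coordinates $\ab{b_k\mid k<\kappa}$, a continuous increasing sequence $\ab{\delta_j\mid j<\kappa}$ of uncountable cardinals below $\kappa$, and functions $\ab{F_j\mid j<\kappa}$, such that
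\begin{align*}
q[\sigma]\Vdash\dot f\rs\delta_{j+1}=F_j(\sigma)\quad\text{for each assignment $\sigma$ with domain }R_j=\{b_k\mid k<j\}\times(\delta_j+1).
\end{align*}
\end{lmm}
\begin{proof}
We choose $b_j$, $\delta_j$ and descending conditions $p_j$, starting with $p_0=p$ and $\delta_0=\aleph_1$, so that:
\begin{enumerate}[label=(\alph*)]
\item $\delta_j\in\fr(p_j,b_k)$ for $k<j$,
\item $p_l\rs R_j=p_j\rs R_j$ for $l\geq j$,
\item $p_{j+1}[\sigma]$ decides $\dot f\rs\delta_{j+1}$ for each $\sigma$ with domain $R_j$.
\end{enumerate}
The $b_j$ are chosen by bookkeeping, so that they exhaust the supports of all the $p_j$.

For the successor step, we first observe that for any $r\in\bQ$ and $\epsilon<\kappa$ there is $r'\leq r$ with $r'\rs R_j=r\rs R_j$ such that every $r'[\sigma]$ decides $\dot f\rs\epsilon$. To see this, treat the assignments $\sigma$ one by one, with unions at limits. If $r$ is the current condition, take $s\leq r[\sigma]$ deciding $\dot f\rs\epsilon$, and continue with the assignment that equals $r$ on $R_j$ and $s$ elsewhere. It is a condition, since for $k<j$ its free set at $b_k$ is the club $(\fr(r,b_k)\cap(\delta_j+1))\cup\fr(s,b_k)$.

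Now choose $b_j$, and let $r_0=p_j$ and $\epsilon_0=\delta_j$. Obtain $r_{n+1}$ from $r_n$ and $\epsilon_n$ by the observation, and take a cardinal $\epsilon_{n+1}>\epsilon_n$ in $\bigcap_{k\leq j}\fr(r_{n+1},b_k)$. Put $p_{j+1}=\bigcup_nr_n$ and $\delta_{j+1}=\sup_n\epsilon_n$. Then (b) and (c) hold, and (a) holds because the free sets of each $r_n$ are closed.

At a limit $j$, take the union and the supremum. By (a) and (b), $\fr(p_j,b_k)$ contains $\delta_l$ for $k<l<j$, so it contains $\delta_j$. In the end let $q=\bigcup_jp_j$. Its free set at $b_k$ is closed and contains all $\delta_j$ with $j>k$, so $q\in\bQ$. Let $F_j(\sigma)$ be the value decided in (c).
\end{proof}

We call $(\ab{b_k},\ab{\delta_j},\ab{F_j})$ a \textbf{reading}. By density, each function $f$ from $\kappa$ to the ordinals in $\V[\Gamma]$ satisfies $f\rs\delta_{j+1}=F_j(\Gamma\rs R_j)$ for all $j$, for some reading in $\V$. For $f\in\gbs$ we may take the values of the $F_j$ in $\gfbs$. This has the following consequences in $\V[\Gamma]$.
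\begin{itemize}
\item Each set of $\kappa$ ordinals is covered by a ground model set of size $\kappa$. Together with closure and the chain condition, this shows that all cofinalities are preserved.
\item Each $f\in\gbs$ is bounded by a ground model function, so each club contains a ground model club. Stationarity in $\kappa$ is therefore absolute between the models from $\V$ to $\V[\Gamma]$.
\item Each $f\in\gbs$ lies in $\V[\Gamma_B]$ for some $B\in\V$ of size $\kappa$. Also $2^\kappa\leq(\lambda^\kappa)^\V=\lambda$.
\end{itemize}

The model we want is a submodel of $\V[\Gamma]$. We use $\Gamma_z$ as a guessing sequence, and retain the coordinates in $Y_i$ only where it guesses $\Gamma_i$:
\begin{align*}
S_i=\{\alpha<\kappa\mid\Gamma_z(\alpha)=\Gamma_i\rs\alpha\},\qquad
\Gamma'(b,\alpha)=\begin{cases}0&\text{if }b\in Y_i\text{ and }\alpha\notin S_i,\\\Gamma(b,\alpha)&\text{otherwise.}\end{cases}
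\end{align*}
Let $\M=\V[\Gamma']$. The sets $S_i$ belong to $\M$, and have pairwise bounded intersections because the $\Gamma_i$ are distinct. They are also stationary. Indeed, given $p$ and a club $C\in\V$, take $\alpha\in C\cap\fr(p,z)$, and fill in $p$ on $\{z,i\}\times(\alpha+1)$ so that the guess at $\alpha$ is correct.

\begin{lmm}\label{invariant}
For each $f\in\gbs\cap\M$ there is a reading in $\V$ with $f\rs\delta_{j+1}=F_j(\Gamma'\rs R_j)$ for all $j$.
\end{lmm}
\begin{proof}
The model $\M$ is the extension of $\V$ by the complete subalgebra generated by the Boolean values of the statements $\Gamma'(b,\alpha)=w$, and the generic filter on this subalgebra is determined by $\Gamma'$ (see \cite[Chapter 15]{Jech}). So $f$ has a name $\dot f$ for a member of $\gbs$ whose interpretation depends only on $\Gamma'$. Take $q\subseteq\Gamma$ and a reading for $\dot f$ as in Lemma \ref{reading}.

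Let $\sigma=\Gamma'\rs R_j$ and $\Delta=\Gamma[\sigma]$. The generic $\Delta$ differs from $\Gamma$ only at positions $(b,\alpha)$ with $b\in Y_i$ and $\alpha\notin S_i$. It thus has the same sets $S_i$, and $\Delta'=\Gamma'$. So $\Delta$ also interprets $\dot f$ as $f$. Since $q[\sigma]\subseteq\Delta$, we get $f\rs\delta_{j+1}=F_j(\sigma)$.
\end{proof}

From now on, localisation cardinals are computed in $\M$. Fix $g\in\cH^\M$ and put
\begin{align*}
&T_0=\{\alpha\mid g(\alpha)=\nm\alpha\},\qquad T_1=\{\alpha\mid g(\alpha)\leq\nm\alpha^+\},\\
&I_g=\{i\in I\mid S_i\cap T_1\text{ is stationary}\}.
\end{align*}

\begin{lmm}\label{lower}
We have $\dd g\geq\nu$, and $\dd g\geq\lambda_i$ for all $i\in I_g$. If $T_0$ is stationary, then $\dd g=\lambda$.
\end{lmm}
\begin{proof}
Let $i\in I_g$, and let $\Psi\in\M$ be a family of fewer than $\lambda_i$ many $g$-slaloms. For each $\psi\in\Psi$ choose $B_\psi\in\V$ of size $\kappa$ with $\psi,g,S_i\in\V[\Gamma_{B_\psi}]$. Some $b\in Y_i$ lies outside all the $B_\psi$. Then $\Gamma_b$ is generic over each $\V[\Gamma_{B_\psi}]$ for the $b$-th factor of $\bQ$. The free set of a condition in this factor contains arbitrarily large $\alpha\in S_i\cap T_1$. For such $\alpha$ we have $|\psi(\alpha)|<|W_b(\alpha)|$, so we can fill in the condition on $\alpha+1$ with a value outside $\psi(\alpha)$ at $\alpha$. By density, no $\psi\in\Psi$ localises the function $\Gamma'(b,\cdot)\in\M$.

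For $\dd g\geq\nu$, take $H\in\cH^\V$ with $H>g$ everywhere, and repeat the argument with the $\nu$ coordinates $b\in U$ for which $W_b=H$.

If $T_0$ is stationary, repeat it with the $\lambda$ coordinates $b\in I$ and the functions $\alpha\mapsto\Gamma_b\rs\alpha$. For any free set $C$ there are arbitrarily large cardinals $\alpha\in T_0$ with $|C\cap\alpha|=\alpha$. The condition can then be filled in below $\alpha$ in $2^\alpha>g(\alpha)$ ways, one of which avoids $\psi(\alpha)$. So $\lambda\leq\dd g\leq2^\kappa\leq\lambda$.
\end{proof}

Let $B\in\V$ be any set of $\kappa$ coordinates with $z\in B$ and $g\in\V[\Gamma_B]$.

\begin{lmm}\label{outside}
If $I_g\not\subseteq B$, then $\dd g=\lambda$.
\end{lmm}
\begin{proof}
Let $i\in I_g\setminus B$. Some condition $r$ of the $i$-th factor forces over $\V[\Gamma_B]$ that its generic $\dot x$ makes $\{\alpha\in T_1\mid\Gamma_z(\alpha)=\dot x\rs\alpha\}$ stationary. All coordinates in $I$ carry the same factor, and supports have size at most $\kappa$. So by density there is $i'\in I\setminus B$ with $\lambda_{i'}=\lambda$ and $r\subseteq\Gamma_{i'}$. By absoluteness of stationarity $i'\in I_g$, and Lemma \ref{lower} gives $\dd g\geq\lambda\geq2^\kappa$.
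\end{proof}

\begin{lmm}\label{inside}
Suppose that $T_0$ is non-stationary and $I_g\subseteq B$. Let $\mu_0=\sup(\{\nu\}\cup\{\lambda_i\mid i\in I_g\})$. Let $\mu=\mu_0$ if this supremum is attained, and $\mu=\mu_0^+$ otherwise. Then $\mu\in K$ and $\dd g=\mu$.
\end{lmm}
\begin{proof}
If the supremum is not attained, then $\cf(\mu_0)\leq\kappa$. So in both cases $\mu\in K$ by admissibility, and $\dd g\geq\mu$ by Lemmas \ref{lower} and \ref{directed}.

For the upper bound, let $D=U\cup\bigcup\{Y_i\mid i\in I\cap B,\ \lambda_i\leq\mu\}$. Then $D\in\V$, $|D|\leq\mu$, and $Y_i\subseteq D$ for all $i\in I_g$. Consider a reading in $\V$ whose functions $F_j$ take values in ${}^{\delta_{j+1}}\kappa$. Let $\Sigma^2_j$ be the set of assignments with domain $R_j$ that agree with $\Gamma'$ at all coordinates in $D$. Let $\Sigma^1_j$ be the set of $\sigma\in\Sigma^2_j$ such that $\sigma(b_k,\delta_j)=0$ whenever $k<j$ and $b_k\in Y\setminus D$. For $n=1,2$, let $\phi^n$ be empty below $\delta_0$, and put
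\begin{align*}
\phi^n(\beta)=\{F_j(\sigma)(\beta)\mid\sigma\in\Sigma^n_j\}\qquad\text{for }\delta_j\leq\beta<\delta_{j+1}.
\end{align*}

We have $|R_j|\leq\delta_j$. At each position, the members of $\Sigma^2_j$ take at most $\delta_j^{++}$ values, and those of $\Sigma^1_j$ at most $\delta_j^+$. Since $\mathsf{GCH}$ holds below $\kappa$, it follows that $|\phi^2(\beta)|\leq\nm\beta^{++}$ and $|\phi^1(\beta)|\leq\nm\beta^+$. So we obtain a $g$-slalom $\psi$ by letting $\psi$ be empty on $T_0$, equal to $\phi^1$ on $T_1\setminus T_0$, and equal to $\phi^2$ elsewhere.

We count these slaloms. Apart from $\Gamma'$ and $g$, they depend only on the following ground model data:
\begin{itemize}
\item the sequences $\ab{\delta_j\mid j<\kappa}$ and $\ab{W_{b_k}\mid k<\kappa}$, the set $\{k\mid b_k\in Y\setminus D\}$, and the functions $F_j$ with each $b_k$ renamed as $k$;
\item the restriction of $k\mapsto b_k$ to $\{k\mid b_k\in D\}$.
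\end{itemize}
In $\V$ there are at most $2^\kappa\cdot\mu^\kappa=\mu$ possibilities for these data. So in $\M$ the slaloms $\phi^2$ and $\psi$ form families of size at most $\mu$.

Now let $f\in\gbs\cap\M$, and take a reading from Lemma \ref{invariant}. Since $\Gamma'\rs R_j\in\Sigma^2_j$, we have $f\in^*\phi^2$. This shows that $\dd h\leq\mu$ for the parameter $h(\alpha)=\nm\alpha^{++}$.

If $b_k\in Y_i\setminus D$, then $i\notin I_g$, so we can choose a club $E_k$ disjoint from $S_i\cap T_1$. For other $k$ let $E_k=\kappa$. Consider any $\delta\notin T_0$ in the diagonal intersection of the $E_k$ with $\delta=\delta_\delta$. If $\delta\in T_1$, then $\Gamma'(b_k,\delta)=0$ for all $k<\delta$ with $b_k\in Y\setminus D$. Hence $\Gamma'\rs R_\delta\in\Sigma^1_\delta$ and $f(\delta)\in\phi^1(\delta)=\psi(\delta)$. If $\delta\notin T_1$, then $f(\delta)\in\phi^2(\delta)=\psi(\delta)$. So $\psi$ captures $f$ on a club. By Lemma \ref{club} in $\M$, we conclude that $\dd g\leq\mu\cdot\dd h=\mu$.
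\end{proof}

\begin{thm}\label{spectrum}
Assume $\mathsf{GCH}$, and let $K$ be a set of cardinals. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $K$ is admissible.
\item In some cofinality-preserving forcing extension, $\kappa$ is inaccessible, $(\dagger)$ holds, and the spectrum $\{\dd h\mid h\in\cH\}$ is exactly $K$.
\end{enumerate}
In (ii) one can also require that $2^\kappa=\max K$.
\end{thm}
\begin{proof}
Lemma \ref{admissible} shows that (ii) implies (i). Given (i), consider the model $\M$. It is a cofinality-preserving forcing extension with the same $V_\kappa$, so $\kappa$ is inaccessible there. It satisfies $(\dagger)$, because its sets of $\kappa$ ordinals are covered by ground model sets of size $\kappa$. It contains the $\lambda$ distinct functions $\Gamma_i$, so $2^\kappa=\lambda$. By Lemmas \ref{lower}, \ref{outside} and \ref{inside}, its spectrum is contained in $K$.

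Conversely, given $i\in I$, let $g(\alpha)=\alpha^+$ at the uncountable cardinals $\alpha\in S_i$, and $g(\alpha)=\nm\alpha^{++}$ elsewhere. This is a parameter in $\M$ with $T_0=\varnothing$ and $I_g=\{i\}$. Taking $B$ to contain $i$, we get $\dd g=\lambda_i$ from Lemma \ref{inside}. So every member of $K$ belongs to the spectrum.
\end{proof}

\begin{crl}
Assume $\mathsf{GCH}$ and let $\lambda$ be a cardinal with $\cf(\lambda)>\kappa$. In some cofinality-preserving extension, $2^\kappa=\lambda$ and the localisation cardinals are exactly the cardinals $\mu\leq2^\kappa$ with $\cf(\mu)>\kappa$.\hfill$\square$
\end{crl}

{\footnotesize
\begin{thebibliography}{BBTFM18}

\bibitem[Bar87]{Bart87}
Tomek Bartoszy\'nski.
\newblock Combinatorial aspects of measure and category.
\newblock {\em Fundamenta Mathematicae}, 127(3):225--239, 1987.

\bibitem[BBTFM18]{BBFM}
J\"org Brendle, Andrew Brooke-Taylor, Sy-David Friedman, and Diana Carolina Montoya.
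\newblock Cicho\'n's diagram for uncountable cardinals.
\newblock {\em Israel Journal of Mathematics}, 225(2):959--1010, 2018.

\bibitem[BS25]{BS}
Tom Benhamou and Corey Bacal Switzer.
\newblock Eventual capture on a measurable cardinal.
\newblock arXiv:2511.07411, 2025.

\bibitem[CS95]{CS}
James Cummings and Saharon Shelah.
\newblock Cardinal invariants above the continuum.
\newblock {\em Annals of Pure and Applied Logic}, 75(3):251--268, 1995.

\bibitem[Jec03]{Jech}
Thomas Jech.
\newblock {\em Set Theory: Third Millennium Edition}.
\newblock Springer Monographs in Mathematics, 2003.

\bibitem[Kan80]{Kan80}
Akihiro Kanamori.
\newblock Perfect-set forcing for uncountable cardinals.
\newblock {\em Annals of Mathematical Logic}, 19(1--2):97--114, 1980.

\bibitem[She00]{Sh00}
Saharon Shelah.
\newblock Covering of the null ideal may have countable cofinality.
\newblock {\em Fundamenta Mathematicae}, 166:109--136, 2000.

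\bibitem[vdV22]{vdV22}
Tristan van der Vlugt.
\newblock Separating many localisation cardinals on the generalised Baire space.
\newblock arXiv:2203.03256, version of March 2022.

\bibitem[vdV23]{vdV23}
Tristan van der Vlugt.
\newblock Cardinal characteristics on bounded generalised Baire spaces.
\newblock arXiv:2307.14118, 2023.

\bibitem[vdV24]{vdV24}
Tristan van der Vlugt.
\newblock Separating many localisation cardinals on the generalised Baire space.
\newblock {\em The Journal of Symbolic Logic}, 89(3), 2024.

\end{thebibliography}
}

\end{document}
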